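# Universal Point Subsets of Linear Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point set is a *universal subset* for $n$-vertex planar graphs if each such graph has a crossing-free straight-line drawing in which every one of the points is a vertex. The largest published examples have about $\sqrt n$ points. We construct universal subsets with $n/2+1$ points, and we show that every permutation of length at most $n/6+1$, placed on a fixed stretched grid, is a universal subset. The points cannot be arbitrary: for infinitely many $n$, some set of at most $n^{0.991}$ points in general position is not a universal subset. If each edge may bend once, then $2n/3$ vertices can be placed on arbitrary points, improving the bound $11n/21$ obtained from connected dominating sets.

**Keywords.** planar graphs, graph drawing, universal point subsets, free sets, Schnyder woods

## 1 Introduction

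A *drawing* of a planar graph is a crossing-free straight-line drawing, unless bends are mentioned. A point set $P$ is an *$n$-universal subset* if every $n$-vertex planar graph has a drawing in which every point of $P$ is a vertex. The other vertices may go anywhere. This differs from a universal point *set*, which must accommodate all vertices but may have unused points; Gordon [17] recently constructed such sets of size $n^{1+o(1)}$.

Angelini et al. [1] introduced universal subsets and found one of size $\lceil\sqrt n\rceil$. They also studied the largest $F(n)$ such that *every* set of $F(n)$ points in general position is an $n$-universal subset. Dujmović [9] proved $F(n)\ge\sqrt{n/2}$ and pointed out that no universal subset of size $n^{1/2+\epsilon}$ was known.

Her proof uses *free sets*, which are vertex sets that can be placed on any point set of the same size. They are the standard tool for problems of this kind [10], but some planar graphs have no free set larger than $O(n^{0.986})$ [18, 20]. Bose, Dujmović, Houdrouge, Morin and Odak [5] obtained a linear bound by allowing bends. They proved that every triangulation has a spanning tree with $11n/21$ leaves, and that these leaves can be placed on any point set if each edge may bend once.

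Our main result gives a linear bound with no bends. Put $M:=2n^2$. For a permutation $\pi$ of $[k]:=\{1,\dots,k\}$, let
$$S_n(\pi):=\{(in,\ M^{\pi(i)n}) : i\in[k]\}.$$

**Theorem 1.** *Let $n\ge4$ and let $\pi$ be a permutation of $[k]$. Then $S_n(\pi)$ is an $n$-universal subset if*

*(a) $\pi$ is the identity and $k\le\lceil n/2\rceil+1$; or*

*(b) $\pi$ is arbitrary and $k\le n/6+1$.*

Thus the largest $n$-universal subset has size $\Theta(n)$. By (b), the left-to-right and bottom-to-top orders of the points can both be prescribed. Our second result shows that their coordinates cannot. To our knowledge, it is the first sublinear upper bound on $F(n)$.

**Theorem 2.** *For infinitely many $n$, there is a set of at most $n^{0.991}$ points in general position that is not an $n$-universal subset.*

For arbitrary point sets, a linear bound therefore requires bends. A set $Y\subseteq V(G)$ is *one-bend free* if, for every set $P$ of $|Y|$ points, $G$ has a crossing-free drawing with at most one bend per edge that maps $Y$ onto $P$. The authors of [5] ask for the largest fraction of the vertices that can be guaranteed, and place it in $[11/21,10/11]$. We improve both ends.

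**Theorem 3.** *For $n\ge4$, every $n$-vertex planar graph has a one-bend free set of size at least $2n/3$. For infinitely many $n$, some $n$-vertex planar graph has none larger than $8n/9+3$.*

Leaves of spanning trees cannot give this lower bound, since some triangulations have no spanning tree with more than $11n/18+2/3$ leaves [11].

### 1.1 Outline

**Overview of the Approach.** As in [5], we prescribe the positions of leaves, but we use the three trees of a Schnyder wood. Following Bannister et al. [3], drawing a triangulation on a stretched grid reduces to choosing linear extensions of two partial orders, one for each coordinate. On the leaves of one tree, these orders have a common extension, which gives Theorem 1(a). On the common leaves of two trees, no pair of vertices is constrained in both coordinates. A fixed-point argument then matches these vertices to any permutation. Theorem 2 comes from a graph whose faces cannot cover a square unless one of them is large.

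**Paper Organization.** Section 2 sets up the drawing method and proves Theorem 1(a). Sections 3 and 4 prove Theorems 1(b) and 2. Section 5 treats simultaneous drawings and proves Theorem 3. Section 6 lists open problems.

## 2 The General Strategy

Adding edges only makes a graph harder to draw, so let $G$ be a plane triangulation with $n\ge4$ vertices and outer vertices $a_1,a_2,a_3$ in counterclockwise order.

A *Schnyder wood* [22] directs the inner edges and colours them $1,2,3$ so that the following hold.

- Every inner edge at $a_i$ enters $a_i$ and has colour $i$.
- Counterclockwise around an inner vertex, the edges are: one outgoing of colour 1, incoming of colour 3, one outgoing of colour 2, incoming of colour 1, one outgoing of colour 3, incoming of colour 2. The incoming groups may be empty.

For an inner vertex $v$, let $p_i(v)$ be the head of its outgoing edge of colour $i$. Also set $p_1(a_3):=a_1$ and $p_2(a_3):=a_2$. For $i\in\{1,2\}$, let $L_i$ be the set of vertices that are not $p_i(v)$ for any $v$.

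Let $\prec_x$ and $\prec_y$ be the transitive closures of the following relations, taken wherever they are defined:
$$p_1(v)\prec_x v\prec_x p_2(v),\qquad\qquad p_1(v),\,p_2(v)\prec_y v\prec_y p_3(v).$$

We use two standard facts [13, 15, 22].

**(S1)** $G$ has a Schnyder wood with no clockwise directed cycle.

**(S2)** For every Schnyder wood, $\prec_y$ is a partial order, and each linear extension $v_1,\dots,v_n$ is a *canonical ordering*, in the following sense. We have $\{v_1,v_2\}=\{a_1,a_2\}$. Let $C_2$ be the path $a_1a_2$. For $t\ge3$, the neighbours of $v_t$ among $v_1,\dots,v_{t-1}$ form a subpath of $C_{t-1}$ that starts at $p_1(v_t)$ and ends at $p_2(v_t)$. Replacing the interior of this subpath by $v_t$ gives the next path $C_t$ from $a_1$ to $a_2$.

### 2.1 Many Leaves

The first half of the next lemma is essentially known [4, 24]. The same count gives the second half.

**Lemma 4.** *After cyclically renaming the colours and outer vertices, a wood from (S1) satisfies $|L_2|\ge n/2+1$. After a possibly different renaming, it satisfies $|L_1\cap L_2|\ge n/6+1$.*

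*Proof.* There are $N:=n-3$ inner vertices and $3N$ inner edges. Let $c(v)$ be the number of colours on the edges entering an inner vertex $v$, and let $K:=\sum_v c(v)$.

Suppose colour $i$ enters $v$. Let $uv$ be the last such edge in counterclockwise order. The next edge $vw$ is outgoing, and both edges run clockwise around the face $uvw$. The edge $uw$ is inner, because $u$ is inner, and by (S1) it runs counterclockwise. So this face has exactly two clockwise edges, and it determines $v$ and $i$.

Each of the three inner faces incident to an outer edge has exactly one clockwise edge. Each inner edge is clockwise for exactly one face. Hence $2K+3\le3N$.

The number of pairs $(v,i)$ such that colour $i$ does not enter $v$ is $3N-K\ge3(N+1)/2$. So some colour, which we name 2, misses at least $(n-2)/2$ inner vertices. The set $L_2$ also contains $a_1$ and $a_3$.

Next count pairs $(v,i)$ such that no colour other than $i$ enters $v$. Each $v$ lies in at least $2-c(v)$ such pairs, so there are at least $2N-K\ge n/2$ of them. Some colour, which we name 3, occurs in at least $n/6$ pairs. The corresponding vertices lie in $L_1\cap L_2$, as does $a_3$. ∎

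**Lemma 5.** *The relation $\prec_x$ is a partial order. There is a linear order $\alpha$ on $L_2$ that extends both $\prec_x$ and $\prec_y$. There is a linear order $\beta$ on $L_1$ that extends both $\prec_y$ and the reverse of $\prec_x$.*

*Proof.* Fix a canonical ordering from (S2). We build a word with an opening symbol $v^-$ and a closing symbol $v^+$ for each vertex. Start with $a_1^-a_1^+a_2^-a_2^+$. For $t=3,\dots,n$, insert $v_t^-v_t^+$ immediately before $p_2(v_t)^+$.

By induction, the closing symbols of the vertices of $C_t$ appear in their order along $C_t$. In particular, $p_1(v)^+$, $v^+$, $p_2(v)^+$ appear in this order. So the order of the closing symbols extends $\prec_x$, which is therefore a partial order.

Every earlier neighbour $u$ of $v_t$ either equals $p_2(v_t)$ or precedes it on $C_{t-1}$. In both cases $u^-$ precedes $v_t^-$. So the order of the opening symbols extends $\prec_y$.

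If $v\in L_2$, nothing is ever inserted between $v^-$ and $v^+$. The two orders therefore agree on $L_2$, and they define $\alpha$.

To obtain $\beta$, reflect the plane and exchange the indices 1 and 2. This gives a Schnyder wood with the same $\prec_y$ and with $\prec_x$ reversed. ∎

### 2.2 Drawing on a Stretched Grid

The next lemma adapts the drawing method of [3].

**Lemma 6.** *Let $x,y:V(G)\to[M]$ be injective and increasing along $\prec_x$ and $\prec_y$, respectively. Then placing each $v$ at $(x(v),M^{y(v)})$ gives a drawing of $G$.*

*Proof.* Insert the vertices in order of $y$, which is a canonical ordering. We maintain three properties: the drawing is crossing-free, $x$ increases along $C_t$, and every point of the drawing is on $C_t$ or vertically below it. These hold for $t=2$, since $a_1\prec_x a_2$.

Consider $v=v_t$ and put $Y:=M^{y(v)-1}$. The earlier vertices have heights in $(0,Y]$ and distinct integer abscissae. A line through two of them has slope less than $Y$ in absolute value, so its height at $x(v)$ is less than $Y+(M-1)Y=M^{y(v)}$. Thus $v$ is above the line through every edge of $C_{t-1}$.

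It follows that the ray from $v$ to a point moving along $C_{t-1}$ turns strictly monotonically, through an angle less than $\pi$. So the new edges meet each other only at $v$, and meet $C_{t-1}$ only at their ends. Since $x(p_1(v))<x(v)<x(p_2(v))$, they lie above $C_{t-1}$, and $x$ increases along $C_t$. ∎

**Lemma 7.** *Let $W\subseteq V(G)$ be nonempty, let $\varphi:W\to[k]$ be a bijection, and let $\pi$ be a permutation of $[k]$. If $\varphi$ increases along $\prec_x$ and $\pi\circ\varphi$ increases along $\prec_y$, then $G$ has a drawing that maps $W$ onto $S_n(\pi)$.*

*Proof.* A linear extension of an induced subposet extends to the whole poset. So some linear extension of $\prec_x$ orders $W$ as $\varphi$ does.

Number the vertices increasingly along this extension, with $x(w)=\varphi(w)n$ for $w\in W$. At most $n-1$ other vertices need numbers, so all numbers can be taken from $[(k+1)n]\subseteq[M]$. Define $y$ in the same way, with $y(w)=\pi(\varphi(w))n$, and apply Lemma 6. ∎

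### 2.3 A Simple Case: Convex Position

*Proof of Theorem 1(a).* By Lemma 4, we can choose $W\subseteq L_2$ with $|W|=k$. Let $\varphi$ number $W$ in the order $\alpha$ of Lemma 5, and apply Lemma 7. ∎

These points lie on the curve $y=M^x$, so they are in convex position. This is related to a theorem of Eppstein [12], that a smooth convex curve can be made to cross every face of a drawing.

For points in convex position, connected domination gives an upper bound. If $Y$ is in convex position in a drawing of a triangulation $G$, then all of $Y$ is on the outer face of $G[Y]$. By [5, Section 5.2], any such set has size at most $n-\gamma_c(G)$, where $\gamma_c(G)$ is the minimum size of a connected dominating set. The examples in [11] have $\gamma_c(G)\ge7n/18-2/3$. So, for convex point sets, the constant $1/2$ cannot be raised above $11/18$.

## 3 Arbitrary Permutations: Proof of Theorem 1(b)

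Let $\alpha$ and $\beta$ be linear orders on a $k$-element set $W$. For $u<_\alpha v$, say that $u$ is *below* $v$ if $u<_\beta v$, and that $u$ is *left of* $v$ otherwise. These two relations are partial orders, and each pair of elements is comparable in exactly one of them.

**Lemma 8.** *For every permutation $\pi$ of $[k]$, there is a bijection $\varphi:W\to[k]$ such that $\varphi(u)<\varphi(v)$ whenever $u$ is left of $v$, and $\pi(\varphi(u))<\pi(\varphi(v))$ whenever $u$ is below $v$.*

This statement is not new. It reformulates a surjectivity theorem of Gaetz and Gao [16], and it is closely related to Felsner's theorem on mapping floorplans onto point sets [14]. We give a short proof, using the duality between chain polytopes that underlies [2].

*Proof.* Call a chain of the left-of order a *row*, and a chain of the below order a *column*. A row and a column share at most one element.

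**Widths and heights.** Define
$$\mathcal K:=\Big\{w\in\mathbb R_{\ge0}^W:\sum_{u\in C}w_u\le1\text{ for every row }C\Big\},\qquad 
\Sigma:=\Big\{z\in\mathbb R_{\ge0}^W:\sum_u z_u=k+1\Big\}.$$
The set $\mathcal K$ is compact and convex, and it contains the indicator vector $\mathbf 1_C$ of every column $C$. It lies in the unit cube, so it is disjoint from $\Sigma$.

For $z\in\Sigma$, let $w$ be the nearest point of $\mathcal K$. Decreasing a coordinate towards $0$ keeps a point in $\mathcal K$, so $w\le z$ coordinatewise. Thus $d:=z-w$ is nonnegative and nonzero.

Since $w$ is the nearest point, $\langle\mathbf 1_C,d\rangle\le\langle w,d\rangle$ for every column $C$. Taking singletons shows that $\langle w,d\rangle>0$. Put $h:=d/\langle w,d\rangle$. Then $h$ has sum at most 1 on every column, and $\langle w,h\rangle=1$. Both $w$ and $h$ depend continuously on $z$.

**A tiling.** Let $\xi_u$ be the largest $w$-weight of a row of elements left of $u$. Let $\zeta_u$ be the largest $h$-weight of a column of elements below $u$. Empty rows and columns are allowed. Set
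$$R_u:=[\xi_u,\xi_u+w_u]\times[\zeta_u,\zeta_u+h_u]\subseteq[0,1]^2.$$
If $u$ is left of $v$, then $\xi_u+w_u\le\xi_v$. If $u$ is below $v$, then $\zeta_u+h_u\le\zeta_v$. So the rectangles have disjoint interiors. Their total area is $\langle w,h\rangle=1$, so they tile the unit square.

**Balancing the tiling.** For $i\in[k]$, let
$$Q_i:=\Big[\tfrac{i-1}k,\tfrac ik\Big]\times\Big[\tfrac{\pi(i)-1}k,\tfrac{\pi(i)}k\Big],\qquad m_{u,i}:=k^2\operatorname{area}(R_u\cap Q_i),\qquad m_u:=\sum_i m_{u,i}.$$
Then $\sum_u m_{u,i}=1$ for each $i$, and $\sum_u m_u=k$.

If $z_u=0$, then $w_u=0$ and so $m_u=0$. Hence every $z\in\Sigma$ has some $u$ in its support with $m_u\ge1$. The sets $\{z\in\Sigma:m_u\ge1\}$ are closed, so the Knaster–Kuratowski–Mazurkiewicz lemma gives a point $z$ in all of them. At this point every $m_u$ equals 1, and the matrix $(m_{u,i})$ is doubly stochastic.

**Rounding.** By Birkhoff's theorem, there is a bijection $\varphi$ with $m_{u,\varphi(u)}>0$ for all $u$. Choose $q_u$ in the interior of $R_u\cap Q_{\varphi(u)}$. If $u$ is left of $v$, then $q_u$ has smaller abscissa than $q_v$, which forces $\varphi(u)<\varphi(v)$. The same argument with ordinates gives the second condition. ∎

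*Proof of Theorem 1(b).* By Lemma 4, we can choose $W\subseteq L_1\cap L_2$ with $|W|=k$. Restrict the orders $\alpha$ and $\beta$ of Lemma 5 to $W$.

If $u\prec_x v$, then $u<_\alpha v$ and $v<_\beta u$, so $u$ is left of $v$. If $u\prec_y v$, then $u$ precedes $v$ in both orders, so $u$ is below $v$. The bijection from Lemma 8 therefore satisfies the hypothesis of Lemma 7. ∎

## 4 Points in General Position: Proof of Theorem 2

We combine two obstructions. One is the bound on the number of faces crossed by a line, used for collinear sets in [20]. The other is Ringel's observation [21] that the face areas of an octahedron cannot be prescribed.

### 4.1 A Graph That Loses Area

Draw the octahedron with outer triangle $abc$ and inner triangle $a'b'c'$, where $a'$ is adjacent to $b$ and $c$, and symmetrically for $b'$ and $c'$. Call $ab'c'$, $a'bc'$ and $a'b'c$ its *corner faces*.

**Lemma 9.** *If the other four bounded faces have area at most $\eta$, then some corner face has area at most $11\eta$.*

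*Proof.* Let $A$ be the area of $abc$. Write $a'=(1-\lambda)a''+\lambda a$ with $a''$ on the side $bc$. Then $\lambda A=\operatorname{area}(a'bc)\le\eta$.

Signed area is affine in each vertex, and it is at most $A$ in absolute value for triangles inside $abc$. So moving $a'$ to $a''$ changes the area of any such triangle by at most $2\eta$. Move $b'$ and $c'$ to the sides in the same way. The central triangle now has area at most $7\eta$, and each corner area has changed by at most $4\eta$.

It remains to recall why an inscribed triangle is at least as large as the smallest corner triangle (Debrunner's inequality). As fractions of $A$, the corner areas are $r(1-s)$, $s(1-t)$ and $t(1-r)$ for some $r,s,t\in[0,1]$. Call them $B_1\le B_2\le B_3$. The central area is
$$rst+(1-r)(1-s)(1-t)\ge2\sqrt{B_1B_2B_3}.$$
This is at least $B_1$ if $B_3\ge1/4$. If $B_3<1/4$, the central area exceeds $1/4>B_1$. ∎

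Let $H_0$ be a triangle. Obtain $H_d$ from the octahedron by filling each corner face with a copy of $H_{d-1}$. Then $H_d$ has $3^{d+1}-2$ bounded faces.

**Lemma 10.** *If $H_d$ is drawn with this outer face and every bounded face has area at most $\eta$, then its outer triangle has area at most $(16\cdot2^d-15)\eta$.*

*Proof.* This holds for $d=0$. For $d\ge1$, apply Lemma 9 to one corner face and induction to the other two. The area is at most $4\eta+11\eta+2(16\cdot2^{d-1}-15)\eta$. ∎

### 4.2 The Construction

By Grünbaum and Walther [18], for infinitely many $b$ there is a triangulation $B$ with $b$ faces whose dual has no cycle longer than $b^{0.99}$. In any drawing of $B$, a line meets the interiors of at most $b^{0.99}$ faces. Indeed, after a small shift it avoids all vertices, and the faces it visits then form a cycle in the dual.

*Proof of Theorem 2.* Let $d:=\lceil\log_{3/2}b^{0.01}\rceil$, and obtain $G$ by filling every face of $B$ with $H_d$. Put $T:=b^{0.99}3^d$.

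The choice of $d$ gives $b2^d\le T$ and $3^d\le3b^{0.03}$. So $G$ has $n=\Theta(b3^d)=O(b^{1.03})$ vertices, and
$$T=O(n/b^{0.01})=O(n^{0.9903}).$$

Let $Q$ be the unit square and let $\eta:=1/(200T)$. By the $\epsilon$-net theorem [19], with positive probability a uniform sample of $O(T\log T)$ points from $Q$ meets the interior of every triangle in $Q$ of area at least $\eta$. The sample is almost surely in general position. Fix such a set $P$. For large $b$, we have $|P|\le n^{0.991}$.

Suppose that a drawing of $G$ has every point of $P$ as a vertex. Then no face has a point of $P$ in its interior. The part of a bounded face inside $Q$ is a union of at most five triangles. The part of the outer face inside $Q$ is covered by three convex polygons with at most five sides each. So every face of $G$ meets $Q$ in area less than $9\eta$.

The triangulation $G$ has a unique embedding up to the choice of outer face. Hence each face of the inherited drawing of $B$ contains its own copy of $H_d$. Two kinds of faces of $B$ can meet $Q$ in positive area.

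- *Bounded faces contained in $Q$.* Each has area at most $16\cdot2^d\eta$, by Lemma 10.
- *The outer face, and faces whose interior meets the line through a side of $Q$.* There are at most $4b^{0.99}+1$ of these, and each consists of fewer than $3^{d+1}$ faces of $G$.

These faces cover $Q$, so
$$1\le16b2^d\eta+(4b^{0.99}+1)\,3^{d+1}\cdot9\eta\le151\,T\eta<1,$$
a contradiction. ∎

## 5 Applications in Graph Drawing

### 5.1 Simultaneous Drawings

Brass et al. [6] asked whether any two $n$-vertex planar graphs can be drawn on the same $n$ points. Theorem 1 gives partial results that hold for all $n$-vertex planar graphs at once.

**Corollary 11.** *Let $n\ge4$.*

*(a) The $n$-vertex planar graphs have drawings that all share the same $\lceil n/2\rceil+1$ vertex locations.*

*(b) Every planar graph $H$ with at most $n/6+1$ vertices has a drawing whose vertex set is an $n$-universal subset.*

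*Proof.* Part (a) follows from Theorem 1(a).

For (b), we may assume that $H$ is a triangulation with $k\ge4$ vertices, since smaller graphs can be drawn on $S_n(\mathrm{id})$. Choose linear extensions of its orders $\prec_x$ and $\prec_y$, and let $\pi$ send each vertex's rank in the first to its rank in the second. Multiply all ranks by $n$. Lemma 6, whose proof works for any $M$, draws $H$ on $S_n(\pi)$. Now apply Theorem 1(b). ∎

The simultaneous embedding theorem of [5] permits a larger graph $H$, with $11n/21$ vertices, but it draws some edges of the $n$-vertex graph as curves.

### 5.2 One-Bend Free Sets

We use the following criterion from [5, Section 5.1]. Suppose a Jordan curve passes through the interior of a face of a plane graph, and every closed edge either lies on the curve or meets it in at most two points. Then the vertices on the curve form a one-bend free set.

Our route is to destroy the separating triangles by subdividing edges, an idea used for Hamiltonicity in [7].

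**Lemma 12.** *Every triangulation with $n\ge4$ vertices has a nonempty set of at most $n/3$ vertices that meets every separating triangle.*

*Proof.* Let $t_1t_2t_3$ be the outer triangle, and let $N\ge1$ be the number of inner vertices. We prove by induction that there are sets $X_1,X_2,X_3$ of inner vertices, of total size at most $N-1$, such that each $X_i\cup\{t_i\}$ meets every separating triangle. The smallest of these three unions then has size at most $(n-1)/3$.

If there is no separating triangle, take empty sets. Otherwise let $D_1,\dots,D_r$ be the outermost separating triangles. Delete their interiors, leaving $N_0$ inner vertices.

Properly 4-colour the remaining graph so that $t_i$ has colour $i$. For $i\le3$, put the inner vertices of colour $i$ in $X_i$. If $D_j$ has a vertex of colour 4, add that vertex to $X_i$, where $i$ is the colour missing from $D_j$.

The total size so far is at most $N_0+r-1$. Indeed, either some inner vertex has colour 4, or no additions were made and $r\ge1$.

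The vertices of each $D_j$ can now be named $u_1,u_2,u_3$ with $u_i\in X_i\cup\{t_i\}$. Apply induction inside $D_j$, which has $N_j$ inner vertices. The total size becomes at most $N_0+r-1+\sum_j(N_j-1)=N-1$. ∎

**Lemma 13.** *If a nonempty set $X$ meets every separating triangle of a triangulation $G$ with at least four vertices, then $V(G)\setminus X$ is one-bend free.*

*Proof.* Work on the sphere. For each $x\in X$, subdivide every edge at $x$ by a new vertex close to $x$, and join these vertices into a cycle $R_x$ around $x$. In each face $f$ with a corner in $X$, add a vertex $z_f$ to the region outside these cycles, and join it to the whole boundary of that region.

The result $G^+$ is a simple triangulation. The cycles $R_x$ are disjoint and chordless, and the neighbourhood of each $z_f$ is a chordless cycle. We claim that $G':=G^+-X$ is 4-connected.

Suppose that a set $Z$ of at most three vertices separates $u$ from $w$ in $G'$. Minimal separators in triangulations are induced cycles, so $G^+$ has an induced cycle $C\subseteq Z\cup X$ with $u$ and $w$ on opposite sides.

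First suppose that $C$ contains some $x\in X$. Its two neighbours on $C$ lie in $R_x\cap Z$, so $C$ contains no second vertex of $X$. Every triangle through $x$ is a face, so $C$ is a 4-cycle. Thus two nonadjacent vertices of $R_x$ have a common neighbour outside $R_x\cup\{x\}$. The construction contains no such vertex.

So $C$ is a triangle of $G'$, and there are three cases.

- If $C$ contains some $z_f$, it is a face.
- If $C$ contains a subdivision vertex but no $z_f$, it is some $R_x$, which has only $x$ on one side.
- Otherwise $C$ is a triangle of $G$ that misses $X$. It is therefore a face of $G$ and of $G^+$.

None of these separates $u$ from $w$, which proves the claim.

By Tutte's theorem [23], $G'$ has a Hamiltonian cycle. As a curve, it contains $V(G)\setminus X$ and passes through the interior of a face of $G$. Each closed edge of $G$ carries exactly two vertices of $G'$, and the curve meets it either in these two points or in the arc between them. In the latter case, push the interior of that arc slightly into an adjacent face. The criterion now applies. ∎

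*Proof of Theorem 3.* For the lower bound, triangulate the graph and apply Lemmas 12 and 13.

For the upper bound, take $k$ disjoint triangular bipyramids, each with five vertices and six faces. Nest them in sequence, so that the earlier and later copies lie in two different faces of each copy. Triangulate the annuli between consecutive copies, and put a degree-3 vertex in every other face. The result is a triangulation with $n=9k+2$ vertices.

Place a one-bend free set $Y$ on a line. Call a copy *full* if its five vertices and its degree-3 vertices all belong to $Y$. Suppose that three copies are full, and consider the middle one. Each of its six faces contains a vertex of $Y$ in its interior.

An edge with at most one bend and both ends on the line either lies on the line or meets it only at its ends. The five vertices cut the line, closed up at infinity, into five arcs. Each arc therefore meets the interior of at most one of the six faces, a contradiction.

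So at most two copies are full, and $|Y|\le n-(k-2)\le8n/9+3$. ∎

## 6 Conclusions

We have determined the order of growth of universal point subsets and shown that sets in general position can fall short of it by a polynomial factor. Our constants are not shown to be optimal, and the connected domination constant of [5] remains undetermined. We leave three questions.

1. What is the largest $c$ for which there are $n$-universal subsets of size $cn-O(1)$? It is at least $1/2$, and for points in convex position it is at most $11/18$.
2. Are the vertices of a regular polygon with $\Omega(n)$ sides an $n$-universal subset? For arbitrary one-sided convex sets, see [8].
3. Theorem 3 places the optimal constant for one-bend free sets in $[2/3,8/9]$. Is it $8/9$?
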